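# Confinement and chiral symmetry breaking: can their critical points be separated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured, from the Coulomb gauge quark model, that chiral restoration and deconfinement have separate critical points. We examine this analytically, using the Hartree–Fock free energy of that model. For every positive quark mass, the momentum distribution of the chiral condensate determines, and is determined by, the string tension, the saturation energy and the distribution of unbound quarks. Hence no first order transition or critical point belongs to one sector alone. We also prove that there is only a crossover at zero density, and we derive the first order line near the confining limit. This line ends, and for heavy quarks we prove that it ends at a critical point.

## 1. Motivation

A finite current quark mass $m_0$ smooths both the chiral and the deconfinement transition, but in opposite ways. Bicudo [1] solved the Coulomb gauge mass gap equation [2, 3] numerically, with temperature entering through a reduced string tension fitted to the magnetization curve of a ferromagnet. He argued that $m_0>0$ gives a crossover. He then conjectured two critical points: a chiral one at small chemical potential $\mu$, and a deconfinement one at larger $\mu$.

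Other work on this model in a medium is numerical. Lo and Swanson [4] found a tricritical point, and Glozman, Nefediev and Wagenbrunn [5] found a continuous transition at $\mu=0$. Both results use a prescription for the energies in the Fermi distributions, and do not come from minimizing a free energy. Further treatments are in [6].

On general grounds one expects singularities to be shared between order parameters. Barducci et al. [7] related their jumps by Clausius–Clapeyron equations, and Mari Surkau and Reinosa [8] argue that singularities are shared for generic parameters. These arguments do not exclude a vanishing mixing, and do not show that any transition exists. The closest rigorous results concern the covariant gap equation in the vacuum [9] and the nonrelativistic Hartree–Fock gas [10]. For the latter, a first order transition is proved at $T=0$, and uniqueness at high temperature or density.

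Here we keep the kernel of [1] and minimize the free energy at finite $T$ and $\mu$. We prove:

- the two sectors have the same singularities, for all $m_0>0$ and with no genericity assumption (Theorem 1);
- the axis $\mu=0$ is free of singularities for $m_0>0$ (Theorem 2);
- there is a first order line, with an explicit asymptotic position (Theorem 3);
- the transitions end, for heavy quarks at a critical point common to both sectors (Theorem 4).

We borrow a convexity argument from Ginzburg–Landau theory [11], the idea of a logarithmic surface energy [12], and the sliding method [13].

## 2. The free energy for a saturating string

The kernel of [1], with its infrared regulator renamed $\kappa$, comes from the potential
$$V(r)=-Ue^{-\kappa r}=-U+\sigma r+\dots,\qquad \sigma=\kappa U .$$
We keep $\kappa>0$, so the string saturates at the energy $U$. A static quark then has self-energy $U/2$, and the estimate of the Polyakov loop used in [1] becomes $P\propto e^{-U/2T}$. Strict confinement is the limit $\sigma/U^2\to0$.

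Put $u=U/2$ and $t=2T>0$, and let $m_0,\mu\ge0$. Multiplication by $e^{-\kappa r}$ is convolution in momentum space with
$$K(\mathbf q)=\frac{\kappa}{\pi^2(q^2+\kappa^2)^2},\qquad \int K=1 .$$
We also write $K$ for this convolution. For radial $C$, define $K_1$ by $K(C\hat p)=(K_1C)\hat p$. The radial kernel of $K_1$ is positive, because $K(\mathbf p-\mathbf k)$ increases with $\hat p\cdot\hat k$.

We consider homogeneous colour neutral states, invariant under rotations, parity and time reversal. Their one-body density matrix is $\frac12(1+\nu-S\beta-C\,\boldsymbol\alpha\cdot\hat p)$. Here $-S(p)$ is the chiral condensate per mode and $\nu(p)$ is the net number of unbound quarks per mode. We write
$$N=(S,C\hat p)=xn,\quad |n|=1,\quad Y=(N,\nu),\quad y_\pm=\nu\pm x\in[-1,1].$$
The quark and antiquark occupations are $(1+y_-)/2$ and $(1-y_+)/2$. Let $h=(m_0,\mathbf p)$, $E=|h|$ and $n_0=h/E$.

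Up to a constant, the Hartree–Fock grand potential per volume is $2N_cN_f/(2\pi)^3$ times
$$\mathcal F=\int d^3p\,\Big[t\,G(x^2,\nu^2)-h\cdot N-\mu\nu-\frac u2\,Y\cdot KY\Big],\tag{1}$$
$$G=\frac{s(y_+)+s(y_-)}2,\qquad s(y)=\int_0^y\operatorname{artanh}=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)} .$$
Its stationary points solve the Matsubara-summed rainbow equations [4],
$$y_\pm=\tanh\frac{B\pm|H|}{t},\quad n=\frac H{|H|},\quad H=h+uKN,\quad B=\mu+uK\nu .\tag{2}$$

Only differences of $\mathcal F$ are finite. We therefore call $Y$ a *phase* if no change of $Y$ on a bounded set of momenta lowers $\mathcal F$. A *first order transition* is a coexistence of distinct phases. A *critical point* is a point where a phase has a *zero mode*, that is, a nonzero bounded solution of the linearization of (2). A point is *regular* if it has one phase and no zero mode.

We will often use the following facts, for locally integrable $g$ and $p\to\infty$:
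$$g=O(p^{-a})\Rightarrow Kg=O(p^{-a})\ \ (0\le a\le4),\qquad p^ag\to c\Rightarrow p^aKg\to c\ \ (0\le a\le3).\tag{3}$$
They follow by splitting the integral at $|\mathbf p-\mathbf k|=p/2$ and using $K\lesssim\kappa(p+k)^{-4}$ in the outer part. They also hold for $K_1$.

**Lemma 1.**

1. Phases exist and solve (2).
2. Zero modes, and differences of solutions with the same parameters, are $O(p^{-5})$. A phase is minimal also under changes that are $O(p^{-5})$.
3. If the parameters converge, any sequence of phases has a subsequence converging uniformly to a phase.
4. A solution without zero modes continues uniquely and analytically in the parameters. Thus the regular points form an open set, on which the phase is analytic.
5. Every point with $T\ge U/4$ is regular.

*Proof.* Minimize over states supported in a ball. A minimizer exists because the entropy term is convex and $K$ is compact there. Variations on thin shells give (2), both for these minimizers and for any phase. The fields $KY$ are uniformly Lipschitz. So, as the ball grows, a subsequence converges locally uniformly, and minimality passes to the limit. The same argument proves 3, since $Y\to((0,\hat p),0)$ at infinity, locally uniformly in the parameters.

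The Jacobian $\chi=\partial Y/\partial(H,B)$ is symmetric, with eigenvalues
$$(1-y_\pm^2)/t\quad\text{and}\quad x/|H|.\tag{4}$$
Hence $\|\chi\|\le1/t$ and $\|\chi\|=O(1/p)$. A zero mode, or a difference of solutions, satisfies $Z=u\chi KZ$, with $\chi$ averaged along a segment in the second case. Iterating with (3) gives $Z=O(p^{-5})$. For such changes the difference of (1) converges absolutely, so truncation proves 2.

The right side of (2) is analytic uniformly in $p$, and $\chi K$ is compact on bounded continuous functions. The Fredholm alternative and the implicit function theorem, together with 3, give 4.

Finally, if $t\ge u$ and $Z\ne0$, then $|Z|\le K|Z|<\max|Z|$ everywhere, which is impossible. ∎

**Lemma 2.** In a phase, $C>0$ for $p\neq0$, $S>0$ if $m_0>0$, and $\nu>0$ if $\mu>0$. If $m_0=0$, then $S\equiv0$ or $S$ has a strict sign, which we take positive.

*Proof.* Replace $S$, $C$ or $\nu$ by its absolute value. By (2) and (3) the change is $O(p^{-5})$. The entropy is unchanged and no other term increases, since $K$ and $K_1$ are positive. A negative part would make the corresponding source term decrease strictly, and a sign change would do so for the exchange term. Strict positivity then follows from (2). ∎

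## 3. The mass gap equation with finite $T$, $\mu$ and $m_0$

The running mass is $m(p)=pS/C$. The condition $N\parallel H$ reads
$$m(p)=m_0+u\int d^3k\,K(\mathbf p-\mathbf k)\,x(k)\,\frac{m(k)-m(p)\,\mathbf p\cdot\mathbf k/p^2}{\sqrt{k^2+m(k)^2}} .\tag{5}$$
For $x=1$ this is the mass gap equation of [1], before angular integration. We need two properties of it.

**Convexity.** The function $G$ is a power series in $x^2$ and $\nu^2$ with nonnegative coefficients. Its quartic term is $(x^4+6x^2\nu^2+\nu^4)/12$. With subscripts denoting derivatives in its two arguments,
$$G_{11}\ge\tfrac16,\qquad G_{12}\ge\tfrac12 .\tag{6}$$
The equation for $N$ is
$$AN=h,\qquad A=w-uK,\qquad w=2tG_1=|H|/x .\tag{7}$$
Use $2\psi_p\psi_k\le\psi_p^2S_k/S_p+\psi_k^2S_p/S_k$, and the same inequality with $C$ in place of $S$. For radial $\psi$ this gives
$$\langle\psi,A\psi\rangle\ge m_0\int\frac{\psi^2}S\quad(\text{if }S>0),\qquad \langle\psi\hat p,A\,\psi\hat p\rangle\ge\int\frac{p\,\psi^2}C .\tag{8}$$
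So $A$ is positive definite when $m_0>0$.

**The ultraviolet tail.** The $p^{-2}$ term below was found in the vacuum in [3].

**Lemma 3.** For $m_0>0$ and any $T$ and $\mu$, every phase has
$$m(p)=m_0\Big[1+\frac{\sigma}{\pi p^2}-\frac{\sigma^2}{2Up^3}+o(p^{-3})\Big].\tag{9}$$

*Proof.* Write (5) as
$$pS-m_0C=u\,[\,C(K-1)S-S(K_1-1)C\,].\tag{10}$$
We use two elementary integrals (see also [3]):
$$K\frac1p=\frac2{\pi p}\arctan\frac p\kappa=\frac1p-\frac{2\kappa}{\pi p^2}+O(p^{-4}),$$
$$K_11=\frac2\pi\Big[\Big(1+\frac{\kappa^2}{p^2}\Big)\arctan\frac p\kappa-\frac\kappa p\Big]=1-\frac{4\kappa}{\pi p}+\frac{\kappa^2}{p^2}+O(p^{-3}).\tag{11}$$
By (2), $1-x$ is exponentially small, $S=m_0/p+O(p^{-2})$ and $C=1+O(p^{-2})$.

We insert this in (10) three times, using (3). The first step gives $S-m_0/p=O(p^{-3})$. The second shows that $p^3(S-m_0/p)$ and $p^2(C-1)$ converge. In the third, these remainders therefore contribute only $o(p^{-3})$. The right side of (10) is then
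$$um_0\Big[\frac{2\kappa}{\pi p^2}-\frac{\kappa^2}{p^3}\Big]+o(p^{-3}),$$
and $2u\kappa=\sigma$ gives (9). ∎

We can now compare the two sectors. The gluons may make $\sigma$ and $P$ jump or become soft. We therefore allow the two phases to have different potentials, and assume nothing about the dynamics that fixes them.

**Theorem 1.** Fix $m_0,T,\mu>0$.

(a) Let $Y_1,Y_2$ be phases for the potentials $(\sigma_1,U_1)$ and $(\sigma_2,U_2)$. Then
$$S_1=S_2\iff(\sigma_1,U_1,\nu_1)=(\sigma_2,U_2,\nu_2),$$
and either condition implies $Y_1=Y_2$.

(b) Let $(\delta Y,\delta\sigma,\delta U)$ be a bounded solution of (2) linearized at a phase. Then
$$\delta S=0\iff(\delta\sigma,\delta U,\delta\nu)=0,$$
and either condition implies $\delta Y=0$.

*Proof.* (a) Suppose the potentials and $\nu$ agree, and put $\delta N=N_2-N_1$. Convexity of $G$ in $x^2$, together with (7), gives
$$\mathcal F[Y_2]-\mathcal F[Y_1]\ge\tfrac12\langle\delta N,A\,\delta N\rangle ,$$
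where $A$ belongs to $Y_1$. The left side vanishes, so $\delta N=0$ by (8).

Conversely, let $S_1=S_2$. Since $C^2=x^2-S^2$, the two running masses differ by an exponentially small amount at large $p$. By (9) the potentials agree. Then $w=(m_0+uKS)/S$ agrees, so $A\,\delta N=0$ and $\delta N=0$. By (6), $w$ is strictly increasing in $\nu^2$ at fixed $x$. Since $\nu>0$, we get $\nu_1=\nu_2$.

(b) For a fixed potential, (7) gives
$$A\,\delta N+N\,\delta w=0,\qquad \delta w=4t\,(G_{11}\,N\cdot\delta N+G_{12}\,\nu\,\delta\nu).\tag{12}$$
If $\delta\nu=0$, multiply by $\delta N$ and integrate. Both terms are nonnegative, so $\delta N=0$.

Conversely, let $\delta S=0$. Then $\delta C=x\,\delta x/C$ is exponentially small, and contributes $O(p^{-5})$ to the variation of (10). The kernel $\partial_\kappa K$ has integral zero and is bounded by $3K/\kappa$. So the last step of the proof of Lemma 3 applies to it as it did to $K-1$, and yields
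$$\frac{\delta\sigma}{\pi p^2}-\frac{\delta(\sigma^2/U)}{2p^3}=o(p^{-3}).$$
Thus $\delta\sigma=\delta U=0$. The $S$ component of (12) now gives $\delta w=0$. Then $\delta N=0$, and finally $\delta\nu=0$. ∎

## 4. Chiral symmetry and confinement crossovers at $\mu=0$

**Theorem 2.** Let $\mu=0$. If $m_0>0$, every temperature is regular, so the phase is analytic in $T$, $m_0$, $\sigma$, $U$ and small $\mu$. If $m_0=0$, the phase is unique up to the sign of $S$, is continuous in $T$, and has $S\equiv0$ for $T\ge U/4$. In both cases $\nu=0$ at $\mu=0$.

*Proof.* Apply the construction of Lemma 1 to states with $\nu=0$. It gives a solution $Y_*=(N_*,0)$ of (2) with the signs of Lemma 2. Its operator $A$ is nonnegative. This follows from (8), and, if $S_*\equiv0$, from minimality under variations of $S$.

As a function of $y^2$, $s$ has second derivative at least $1/6$. Hence any phase $Y$, with $\delta N=N-N_*$, satisfies
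$$0\ge\mathcal F[Y]-\mathcal F[Y_*]\ge\tfrac12\langle\delta N,A\,\delta N\rangle+\tfrac12\langle\nu,A\nu\rangle+\frac t{24}\sum_\pm\int(y_\pm^2-x_*^2)^2 .$$
By (8), $C=C_*$, so $x>0$ for $p\ne0$. The last term then gives $\nu=0$ and $x=x_*$, whence $S=S_*$. Continuity follows from Lemma 1. For $m_0=0$ and $T\ge U/4$, uniqueness and the symmetry $S\to-S$ give $S\equiv0$.

At $\nu=0$ the linearized equations for $\delta N$ and $\delta\nu$ decouple. For $m_0>0$ the first has no zero mode, by (12). The second has the operator $t/(1-x^2)-uK\ge A>0$. ∎

## 5. The finite $T$ string tension and the first order line

From now on we use units $u=1$, so that $t=4T/U$ and $\kappa=2\sigma/U^2$. In this section we fix $0<t<1$, keep $m_0\ge0$ bounded, and let $\kappa\to0$. Let $x_T>0$ solve the ferromagnet equation
$$x_T=\tanh\Big(\frac{U}{4T}\,x_T\Big).\tag{13}$$
Put $\Lambda=\ln(1/\kappa)$, and define the scales $\ell$, $\epsilon$ and $\mathcal E$ by
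$$\epsilon=E(\ell)-m_0,\qquad \ell\epsilon=\kappa\Lambda,\qquad \mathcal E=\epsilon\ell^3=\kappa\Lambda\ell^2 .$$
Then $\epsilon\le\ell\to0$, $\ln(\ell/\kappa)\asymp\Lambda$ and $\mathcal E\asymp\kappa^2\Lambda^2(1+m_0/\ell)$. We take $0\le\mu\le m_0+3\epsilon$.

**An energy estimate.** Let $\Theta(b)$ be the largest solution of $y=\tanh[(b+y)/t]$. It is smooth on a neighbourhood of $[0,\infty)$, with exponentially decaying derivatives. The state $\bar Y$ with $\bar y_\pm=\pm\Theta(E\pm\mu)$ and $n=n_0$ solves (2) with $K$ replaced by the identity.

This state obeys $|\nabla^j\bar Y|\lesssim p^{-j}$ for $j\le2$. Taylor expansion for $|\mathbf p-\mathbf k|<p/2$, and boundedness elsewhere, give
$$|(1-K)\bar Y|\lesssim\frac\kappa p,\qquad \int d^3k\,K\,|\bar Y_p-\bar Y_k|^2\lesssim\frac\kappa p .\tag{14}$$

Let $Y$ be a phase. Iterating $Y-\bar Y=\chi(KY-\bar Y)$ twice gives $|Y-\bar Y|\lesssim p^{-2}$, uniformly in $\kappa$. Consider states equal to $Y$ for $p>1/\kappa$ and to $\bar Y+Z$ for $p\le1/\kappa$, with $Z$ extended by zero. Relative to $Z=0$, their free energy is
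$$\Delta=\int W+\mathcal D[Z]+\int Z\cdot R,\qquad \mathcal D[Z]=\tfrac14\iint K\,|Z_p-Z_k|^2 .$$
Here $R=(1-K)\bar Y-K[(Y-\bar Y)1_{p>1/\kappa}]$, so $|R|\lesssim\kappa/p$ on the support of $Z$. The term $W$ is the increase of $tG-h\cdot N-\mu\nu-|Y|^2/2$ from $\bar Y$ to $\bar Y+Z$. Convexity of $s$ in $y^2$ gives
$$W\ge\sum_\pm\Big[\frac{E\pm\mu}{4|\bar y_\pm|}(y_\pm-\bar y_\pm)^2+\frac t{24}(y_\pm^2-\bar y_\pm^2)^2\Big]+Ex(1-n\cdot n_0).\tag{15}$$

The ball $I=\{E-m_0\le6\epsilon\}$ has radius between $\ell$ and $6\ell$. On $I$, the only possibly negative term of (15) is $O(\epsilon)$. Off $I$ we have $W\gtrsim(E-m_0)|Z|^2$. Young's inequality therefore gives
$$\Big|\int Z\cdot R\Big|\le\Lambda^{-1/2}\int_{I^c}W+O\Big(\kappa\ell^2+\Lambda^{1/2}\kappa^2\int_\ell^{1/\kappa}\frac{p+m_0}{p^2}\,dp\Big),$$
and the last term is $O(\Lambda^{-1/2}\mathcal E)$. The phase itself has $\Delta\le0$. Hence it satisfies
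$$\int|W|+\mathcal D[Z]+\sum_\pm\int_{p\le1/\kappa}(y_\pm^2-\bar y_\pm^2)^2\lesssim\mathcal E,\qquad \int Z\cdot R=o(\mathcal E).\tag{16}$$

**The string tension.** Take $\mu=0$ and $m_0=O(\sqrt\kappa)$. Then $\mathcal E=o(\kappa^{3/2})$, so (16) shows that $x\to x_T$ in measure on the momentum scale $\sqrt\kappa$, which is the scale $\sqrt\sigma$. In this sense the weight in (5) replaces $\sigma$ by $\sigma x_T$. The magnetization curve, fitted to lattice data in [1], thus arises here from Pauli blocking, with Curie temperature $U/4$.

It also follows that for $m_0=0$ the symmetry is broken at any $T<U/4$ once $\kappa$ is small. This is a thermal version of the vacuum instability of [2]. Indeed, suppose $S\equiv0$. Then $C=x$ and $A\ge0$. For $\psi=C\varphi$, Eq. (7) gives
$$\langle\psi,A\psi\rangle=\int pC\varphi^2+\iint K\,C_pC_k\Big[\tfrac12(\varphi_p-\varphi_k)^2-\varphi_p^2(1-\hat p\cdot\hat k)\Big].$$
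Take $\varphi=\exp(-p^2/2\lambda^2\kappa)$ and rescale momenta by $\sqrt\kappa$. By dominated convergence and (11), $\kappa^{-2}\langle\psi,A\psi\rangle$ tends to a positive multiple of $\lambda+x_T(1-4/\pi)/\lambda$. This is negative for small $\lambda$, a contradiction. With Theorem 2, the chiral limit therefore has a continuous phase transition at $\mu=0$.

**The first order line.** Define the Fermi momentum $\rho$ of a phase by $|\{y_->0\}|=4\pi\rho^3/3$. This set consists of the quark modes that are more than half filled. Let
$$f(r)=\frac{3x_T\kappa\ln(\ell/\kappa)}{\pi r}+3\int_0^1E(rz)\,z^2\,dz .$$
This strictly convex function has its minimum $\mu_*$ at some $r_*\asymp\ell$, and $\epsilon\lesssim\mu_*-m_0<2\epsilon$.

**Theorem 3.** For small $\kappa$ there is a first order transition at $\mu_c=\mu_*+o(\epsilon)$. There, a phase with $\rho=o(\ell)$ coexists with a phase with $\rho=r_*+o(\ell)$. For light quarks, $m_0=O(\sqrt\sigma)$, this reads in physical units
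$$\mu_c\simeq\frac32\,\rho,\qquad \rho^2\simeq\frac{\sigma x_T}{\pi}\,\ln\frac{U^2}{\sigma},\tag{17}$$
with relative errors that vanish as $\sigma/U^2\to0$.

*Proof.* Let $m_0\le\mu\le m_0+3\epsilon$, and put
$$e(r)=\frac{4\pi}3x_Tr^3\,[f(r)-\mu]=4x_T^2\kappa r^2\ln\frac\ell\kappa+x_T\int_{p<r}(E-\mu).$$
We first show that every phase has $\rho\lesssim\ell$ and
$$e(\rho)\le\min\{0,e(r_*)\}+o(\mathcal E).\tag{18}$$
The part of a ball of radius $r$ outside its translate by $q\le2r$ has volume $\pi r^2q-\pi q^3/12$. Integrating against $K$ gives
$$\mathcal D[1_{p<r}]=2\kappa r^2\,[\ln(r/\kappa)+O(1)]\qquad(r\ge\kappa).\tag{19}$$

*Upper bound.* Reverse the sign of $\bar y_-$ for $p<r_*$. There $Z=|\bar y_-|(-n_0,1)$ and $W=|\bar y_-|(E-\mu)$, with $|\bar y_-|\to x_T$. By (19) and the bounds used for (14), this trial state has $\Delta=e(r_*)+o(\mathcal E)$.

*Lower bound, volume term.* Fix a small $\eta>0$, and let $F=\{y_-\ge x_T-\eta\}$. By (16), the set
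$$X=\{|y_-|<x_T-\eta\}\cup\{\mathbf p\in I:\ |y_-|>x_T+\eta\}$$
has volume $O_\eta(\mathcal E)=o(\ell^3)$. Thus $|F|=4\pi\rho^3/3+o(\ell^3)$.

Where $E\ge\mu$, (15) gives $W\ge(x_T-\eta)(E-\mu)1_F$. Where $E<\mu$, the same holds up to $O(\eta\epsilon)$ off $X$, and up to $O(\epsilon)$ on $X$. At fixed volume, $\int_F(E-\mu)$ is least for a centred ball. With (16) we obtain $\rho\lesssim\ell$ and
$$\int W\ge x_T\int_{p<\rho}(E-\mu)-O(\eta\mathcal E)-o(\mathcal E).$$

*Lower bound, surface term.* We may assume $\rho\asymp\ell$, since otherwise this term of $e(\rho)$ is $o(\mathcal E)$. Let $\psi$ be $y_-+x_T-\eta$ truncated to $[0,2(x_T-\eta)]$. It equals $2(x_T-\eta)1_F$ off $X$, so its support has volume $O(\ell^3)$. Since $y_-$ is a $\sqrt2$-Lipschitz function of $Y$, (14) gives
$$\mathcal D[\psi]^{1/2}\le\sqrt2\,\mathcal D[Z]^{1/2}+O(\sqrt\kappa\,\ell).$$

Let $\mathcal D_a$ be $\mathcal D$ with $\kappa$ replaced by $a=\kappa\Lambda$. Concavity of $1-e^{-\kappa r}$ in $\kappa$ gives $\mathcal D\ge\mathcal D_a/\Lambda$. Also $\mathcal D_a[g]\le\frac12\int g^2$. So replacing $\psi$ by $2(x_T-\eta)1_F$ changes $(\mathcal D_a/\Lambda)^{1/2}$ by only $o(\mathcal E^{1/2})$.

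By the Riesz rearrangement inequality [14], a ball minimizes $\mathcal D_a[1_F]$ at fixed volume. Eq. (19), with $a$ in place of $\kappa$, then yields
$$\mathcal D[Z]\ge4(x_T-\eta)^2\kappa\rho^2\ln(\ell/\kappa)-o(\mathcal E).$$
Letting $\kappa\to0$ and then $\eta\to0$ proves (18).

*Coexistence.* Let $|\mu-\mu_*|\le\delta\epsilon$, with $\delta$ small and fixed. By (18), no phase has $\rho=r_*/2$. At the left end of this interval all phases have $\rho<r_*/2$, and at the right end all have $\rho>r_*/2$.

The set $\{y_-=0\}$ is null, because $B^2-|H|^2$ is real analytic in $\mathbf p$ and not identically zero. So $\rho$ is continuous under uniform convergence of phases. By Lemma 1, the values of $\mu$ admitting each kind of phase form two closed sets. They cover the interval, so they meet.

Let $\delta\to0$ slowly. Then (18) leaves only $\rho=o(\ell)$ or $\rho=r_*+o(\ell)$. For light quarks, $f(r)\simeq3x_T\kappa\Lambda/(2\pi r)+3r/4$, which gives (17). ∎

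## 6. The end of the first order line

**Theorem 4.** Fix $m_0,\sigma,U>0$, and suppose that first order transitions occur. By Theorem 3 they do when $m_0/U$ is bounded and $\sigma/U^2$ is small.

(a) The closure of the coexistence set has a point $(T_E,\mu_E)$ of highest temperature, with $T_E<U/4$ and $0<\mu_E<\infty$. In the limit of Theorem 3, $4T_E/U\to1$.

(b) Either this is a critical point, or several phases with the same quark number $\int\nu$ coexist there.

(c) If $m_0\ge7U$, it is a critical point. Its zero modes have both $\delta S\ne0$ and $\delta\nu\ne0$.

*Proof of (a).* By Lemma 1 and Theorems 2 and 3, it suffices to show that for any $t_1>0$, all points with $t_1\le t\le1$ and large $\mu$ are regular.

Suppose not. Then along a sequence $\mu\to\infty$ there are solutions of $Z=\chi KZ$ with $\max|Z|=1$, each a zero mode or a multiple of a difference of phases. Put $z=\mu-p$. By (4), $\|\chi\|\lesssim e^{-|z|}+1/\mu$, so the maximum lies at bounded $z$.

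Recentre at a point of the sphere $p=\mu$, and pass to a locally uniform limit. All functions then depend only on $z$, $n$ is constant, and $y_+=1$. For each phase, $v=B-|H|$ solves
$$v=z+K\tanh(v/t).\tag{20}$$

Let $v$ and $\tilde v$ be two solutions of (20). They are Lipschitz, and $v(\cdot+a)\ge\tilde v$ for $a\ge2$. Whenever this inequality holds, (20) improves it to $v(\cdot+a)\ge\tilde v+a$. The set of $a>0$ for which it holds is therefore open and closed, so it holds for all $a>0$. By symmetry $v=\tilde v$, and moreover $v'\ge1$.

The limit of $Z$ thus gives a bounded $\omega\ne0$ with $\omega=K(\chi_0\omega)$, where $\chi_0=t^{-1}\cosh^{-2}(v/t)$. Differentiating (20) gives $K(\chi_0v')=v'-1$. If $\lambda$ is the least constant with $|\omega|\le\lambda v'$, then $|\omega|\le\lambda(v'-1)$. As $v'$ is bounded, this forces $\lambda=0$, a contradiction.

*Proof of (b).* Suppose there is no zero mode. By Lemma 1 there are finitely many phases, and at least two. They continue to analytic branches, which contain all nearby phases. By stationarity, the $\mu$ derivative of a difference of their free energies is minus the difference of their quark numbers.

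Suppose the quark numbers are not all equal. Just below $\mu_E$, only branches of least quark number can then be phases, and just above $\mu_E$, only those of greatest quark number. At these two values of $\mu$, the same holds at a slightly higher $T$. The closed-set argument of Theorem 3 then gives coexistence above $T_E$, a contradiction.

*Proof of (c).* We show that distinct coexisting phases have different quark numbers. Now $m_0\ge14$, so $|H|\ge13$ and $B+|H|\ge12$ in any state. Put $\eta=1/13$.

Regard $y_-$ as given. The equations (2) for $y_+$ and $n$ have Lipschitz constant at most $\eta$ in the fields. They form a contraction with constant $2\eta$, and so determine $y_+$ and $n$. This defines a field $v[y_-]=B-|H|$ and a reduced free energy. By stationarity in $y_+$ and $n$, the latter is $\frac t2\int s(y_-)$ plus a functional with gradient $-v/2$.

We claim that $v$ is strictly increasing in $y_-$. Let $\delta y_-\ge0$, $g=K\delta y_-$ and $d=|\delta B|+|\delta H|$. Then
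$$|\delta y_+|,\ |\delta n|\le\eta d,\qquad d\le g+2\eta Kd .$$
The kernel of $K^j$ is that of $K$ with $\kappa\to j\kappa$, so $K^j\le jK$ pointwise. Therefore
$$2\eta Kd\le\sum_{j\ge0}(j+2)(2\eta)^{j+1}g=\frac{48}{121}\,g .$$
Direct variation gives
$$\delta v=\tfrac12\int d^3k\,K\big[(1+n_p\cdot n_k)\,\delta y_-+(1-n_p\cdot n_k)\,\delta y_+\big]-n\cdot K(x\,\delta n).$$
Since $|n-n_0|\le\eta$ and $K$, $K_1$ are positive, the $\delta y_-$ term is at least $\frac12(1-2\eta)g=\frac{11}{26}g$. The other terms are bounded by $2\eta Kd$. As $\frac{11}{26}>\frac{48}{121}$, the claim follows.

Take two phases, and write their functions $y_-$ as $y+\zeta_1$ and $y+\zeta_2$, where $y$ is the pointwise minimum. Replace them by $y$ and $y+\zeta_1+\zeta_2$. These changes of state are $O(p^{-5})$, since $d\lesssim g$ and $|\delta n|\lesssim d/p$. The terms $s(y_-)$ cancel, and the sum of the two free energies changes by
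$$-\tfrac12\int_0^1d\lambda\int\zeta_1\,\big(v[y+\zeta_2+\lambda\zeta_1]-v[y+\lambda\zeta_1]\big).$$
This is negative unless $\zeta_1$ or $\zeta_2$ vanishes. So the two phases are ordered.

Along the segment between them,
$$\int|\delta y_+|\le\frac\eta{1-2\eta}\int\delta y_-=\frac1{11}\int\delta y_- .$$
Since $2\nu=y_++y_-$, their quark numbers differ. By (b) the end point is critical, and Theorem 1 gives the statement on zero modes. ∎

We conclude that in this model, for any $m_0>0$, there is neither a purely chiral nor a purely deconfining critical point. A jump or soft mode of $\sigma$, $P$ or $\nu(p)$ is always one of the condensate $S(p)$. Conversely, a jump or soft mode of $S(p)$ is always one of $\sigma$, $P$ or $\nu(p)$. The opposite effects of $m_0$ on the two crossovers therefore do not produce the separation conjectured in [1].

These statements concern homogeneous isotropic Hartree–Fock states with $\kappa>0$, not full QCD, and they count $\nu(p)$ among the deconfinement order parameters. We have not excluded several critical points, each shared by both sectors. For $m_0<7U$ we have not excluded the second alternative of Theorem 4(b).
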